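\documentclass[12pt]{amsart}
\usepackage[top=1in, bottom=1.25in, left=1in, right=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\mcg}{\mathrm{Mod}}
\newcommand{\pmcg}{\mathrm{PMod}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\numberwithin{equation}{section}

\title[Braid group representations on a nonorientable surface]{A short proof of the classification of braid group representations on a nonorientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stukow and Szepietowski proved that for $n\ge 14$ and $g\le 2\lfloor n/2\rfloor+1$, a noncyclic homomorphism from the $n$-strand braid group to the pure mapping class group of a nonorientable surface of genus $g$ is a transvection of a representation by Dehn twists or by crosscap transpositions. We give a much shorter proof, valid in the same range. It uses the canonical reduction systems of quotients of commuting generators, in which the transvection cancels.
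\end{abstract}

\maketitle

\section{Introduction}
Let $N=N_{g,b}$ be the compact connected nonorientable surface of genus $g$ with $b$ boundary components. Its pure mapping class group $\pmcg(N)$ consists of the isotopy classes of homeomorphisms that map each boundary component to itself. Neither the homeomorphisms nor the isotopies have to fix the boundary pointwise. If they are required to, one obtains the relative group $\mcg(N,\partial N)$. We write $\sigma_1,\dots,\sigma_{n-1}$ for the standard generators of the braid group $\B_n$, and $I(a,b)$ for the geometric intersection number of curves $a$ and $b$.

Homomorphisms from $\B_n$ to mapping class groups are called \emph{geometric representations}. On orientable surfaces they were classified by Castel \cite{Castel} in genus at most $n/2$, for $n\ge6$. For large $n$, Chen and Mukherjea \cite{CM} roughly doubled this bound. The nonorientable case was treated by Stukow and Szepietowski \cite{SS}, and the purpose of this paper is to give a simpler proof of their theorem. Two families of representations appear in it.

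\subsection{The standard twist representation}
Two-sided curves $a_1,\dots,a_{n-1}$ form a \emph{chain of nonseparating curves} if $I(a_i,a_j)$ equals $1$ for $|i-j|=1$ and $0$ for $|i-j|>1$. A regular neighbourhood of their union is orientable, and each of its two orientations specifies right-handed Dehn twists $t_{a_i}$. The homomorphism $\sigma_i\mapsto t_{a_i}$ is a \emph{standard twist representation}.

\subsection{The crosscap transposition representation}\label{sec:ctr}
Curves $a_1,\dots,a_{n-1}$ form a \emph{chain of separating curves} if each $a_i$ bounds a one-holed Klein bottle $K_i$, and $I(a_i,a_j)$ equals $2$ for $|i-j|=1$ and $0$ for $|i-j|>1$. The union of the $K_i$ is then a disc with $n$ crosscaps. Their cores $\mu_1,\dots,\mu_n$ are the cores of the M\"obius bands
\[K_1\setminus K_2,\quad K_1\cap K_2,\quad\dots,\quad K_{n-2}\cap K_{n-1},\quad K_{n-1}\setminus K_{n-2}.\]
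Orient the complement of the crosscaps in this disc. The \emph{crosscap transposition} $u_i$ is the half twist supported in $K_i$ which exchanges $\mu_i$ with $\mu_{i+1}$ and has square $t_{a_i}$. The homomorphism $\sigma_i\mapsto u_i$, found by Szepietowski \cite{Szep}, is a \emph{crosscap transposition representation}. The opposite orientation gives $\sigma_i\mapsto u_i^{-1}$.

\subsection{The main theorems}
A representation is \emph{cyclic} if its image is cyclic. If $\tau$ centralizes the image of a representation $\theta$, then $\sigma_i\mapsto\tau\theta(\sigma_i)$ is again a representation, called a \emph{transvection} of $\theta$. We prove Theorems 1.1 and 1.2 of \cite{SS}.

\begin{theorem}\label{thm:main}
Suppose that $n\ge14$, $g\le2\lfloor n/2\rfloor+1$ and $b\ge0$. A homomorphism $\rho\colon\B_n\to\pmcg(N_{g,b})$ that is not cyclic is a transvection of a standard twist representation or of a crosscap transposition representation.
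\end{theorem}

\begin{theorem}\label{thm:rel}
Under the same assumptions, the same conclusion holds for homomorphisms $\B_n\to\mcg(N_{g,b},\partial N_{g,b})$.
\end{theorem}

\subsection{Comparison with earlier work}
The only previous proof known to us is the one in \cite{SS}. Following \cite{Castel,CM}, it examines the canonical reduction systems of the classes $\rho(\sigma_i)$. These systems also contain curves coming from the unknown element $\tau$, and much of the work goes into controlling them. Our proof differs in three ways.

First, we work with the abelian group generated by the quotients $\rho(\sigma_i\sigma_j^{-1})$, with $i,j$ odd, in which $\tau$ does not appear. A rank estimate attaches each reduction curve of this group to a single index. There are then no normal or exotic curves and no almost pseudo-Anosov classes to consider, and $\tau$ is recovered by a short algebraic computation. Propositions \ref{prop:labels}, \ref{prop:empty} and \ref{prop:tau} take the place of Sections 5--7 and most of Sections 9 and 11 of \cite{SS}. In particular we do not need Castel's theorem, the theorems of Artin and Lin on permutation representations of $\B_n$, or bounds on abelian automorphism groups of Klein surfaces.

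Second, for separating curves we obtain $I(a_i,a_{i+1})=2$ by looking at arcs in one pair of pants. This replaces the case analysis of the components of $K_1\cap K_2$ in \cite[Section 10]{SS}.

Third, the crosscap transpositions are recognized from their action on the curves $\mu_i$. This replaces the computations of homology classes and intersection numbers in \cite[Section 12]{SS}.

Several ideas are borrowed. The symmetry of the odd generators was formalized by Kordek and Margalit \cite{KM}, inspired by Aramayona and Souto \cite{AS}, and the quotients $\sigma_i\sigma_j^{-1}$ already play a part in \cite{KM,CM,SS}. The Euler characteristic counts in Lemma \ref{lem:orbit} and Proposition \ref{prop:shape}, including the notion of a big component, condense arguments of \cite{CM} and \cite[Sections 3 and 8]{SS}. The proof of Lemma \ref{lem:support} is adapted from \cite[Section 11]{SS}. The idea of following the arcs of $a_2$ between $a_1$ and $a_3$ comes from \cite{Castel} and \cite[Section 10]{SS}, and Theorem \ref{thm:rel} is deduced as in those two papers.

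\subsection{Outline of the paper}
Section \ref{sec:prelim} states the standard results that we quote and proves three lemmas. No result of \cite{Castel,CM,SS} is used. Section \ref{sec:start} sets up the proof of Theorem \ref{thm:main}, which is carried out in Sections \ref{sec:labels}--\ref{sec:finish}. Theorem \ref{thm:rel} is proved in Section \ref{sec:rel}.

\section{Preliminaries}\label{sec:prelim}
Throughout the paper $k=\lfloor n/2\rfloor$. Our assumptions give
\[k\ge7,\qquad g\le2k+1,\qquad 3k\le\binom k2.\]

\subsection{Braids}
Let $\delta=\sigma_1\cdots\sigma_{n-1}$. The rule $\sigma_{i+1}=\delta\sigma_i\delta^{-1}$ defines $\sigma_i$ for all $i\in\Z/n$. Consecutive elements satisfy the braid relation. If $j\ne i,i\pm1$, then $\sigma_i$ and $\sigma_j$ are half twists about disjoint arcs, so the pair $(\sigma_i,\sigma_j)$ is conjugate to $(\sigma_1,\sigma_3)$.

Two commuting elements that satisfy the braid relation are equal. Hence a representation with abelian image is cyclic. So is a representation with $\rho(\sigma_1)=\rho(\sigma_3)$: here $\rho(\sigma_3)$ commutes with $\rho(\sigma_4)$, so the two are equal, and conjugation by $\rho(\delta)$ shows that all $\rho(\sigma_i)$ are equal.

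\subsection{Surfaces and multicurves}
Until Section \ref{sec:rel} we collapse each boundary component of $N$ to a marked point. Thus $N$ is closed, and the elements of $\pmcg(N)$ fix every marked point. If $g+b\le2$, then $\pmcg(N)$ has order at most $4$ and every representation is cyclic. We therefore assume that $g+b\ge3$, so that the complement of the marked points is hyperbolic. Curves, their isotopies and hyperbolic metrics are taken in this complement. A curve is simple and closed, and bounds neither a disc with at most one marked point nor an unmarked M\"obius band.

Euler characteristics and topological types of subsurfaces will \emph{ignore} the marked points. For a compact connected surface $Q$ with $d(Q)$ boundary circles, put
\[h(Q)=2-d(Q)-\chi(Q).\]
For a disconnected surface we add these numbers over the components. We have $h(N)=g$, and $h$ is additive under cutting along a separating curve. A connected $Q$ has $h(Q)\le1$ exactly when it is a holed sphere or a holed projective plane.

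A \emph{multicurve} $\Gamma$ is a set of isotopy classes of pairwise disjoint curves; it is necessarily finite. We write $N_\Gamma$ for the complement of an open regular neighbourhood of $\Gamma$. A component of $N_\Gamma$ with $\chi\ge0$ must contain a marked point.

\begin{lemma}\label{lem:orbit}
If a subgroup of $\pmcg(N)$ acts transitively on a multicurve $\Gamma$, then $|\Gamma|<3k$.
\end{lemma}
\begin{proof}
If the curves are one-sided, then $|\Gamma|\le g<3k$. Suppose that they are two-sided and that $|\Gamma|\ge3$. A component of $N_\Gamma$ containing a marked point is invariant, so it is adjacent to every curve of $\Gamma$ and has $\chi<0$. Hence every component $Q$ satisfies $\chi(Q)\le\min\{-1,2-d(Q)\}\le-d(Q)/3$. Summing over the components gives $|\Gamma|\le\frac32(g-2)<3k$.
\end{proof}

\subsection{Canonical reduction systems}
We list the facts about mapping classes that we need. Facts (F1)--(F4) apply both to $N$ and to the pieces, orientable or not, obtained by cutting $N$ along a multicurve. Boundary circles of such a piece are treated as punctures. For (F1)--(F3) see \cite{BLM,FM} in the orientable case and \cite{Wu,Paris,Stukow} in the nonorientable case. For (F4) see \cite{Kerckhoff,CX}.

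\begin{enumerate}
\item[(F1)] The twists about the two-sided curves of a multicurve $\Gamma$ form a basis of a free abelian group. This group consists of the classes that preserve $\Gamma$ and induce the identity class of $N_\Gamma$.
\item[(F2)] Call an $f$-invariant multicurve $\Gamma$ \emph{adequate} for $f$ if some positive power of $f$ induces the identity or a pseudo-Anosov class on each component of $N_\Gamma$. There is an $f$-invariant multicurve $\C(f)$, the \emph{canonical reduction system}, such that an $f$-invariant multicurve is adequate if and only if it contains $\C(f)$. We have $\C(f^m)=\C(f)$ for $m\ne0$, and $\C(efe^{-1})=e(\C(f))$. If $e$ and $f$ commute, then $\C(e)\cup\C(f)$ is a multicurve.
\item[(F3)] A pseudo-Anosov class has no periodic curve, and its centralizer is virtually cyclic. In particular, a finitely generated abelian group consisting of periodic and pseudo-Anosov classes has rank at most $1$.
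\item[(F4)] A periodic class is represented by a finite order isometry of some hyperbolic metric.
\item[(F5)] Suppose that no three of the distinct simple closed geodesics $c_1,\dots,c_r$ intersect pairwise. Then every mapping class has a representative that takes each $c_i$ onto a geodesic.
\item[(F6)] Let $a,b$ be nonisotopic two-sided curves with $t_a^pt_b^qt_a^p=t_b^qt_a^pt_b^q$, where $p,q\ne0$. Then $I(a,b)=1$. If the orientations defining the twists agree at the intersection point, then $p=q=\pm1$.
\end{enumerate}

Fact (F6) is \cite[Proposition 4.8]{Stukow}. For (F5), compare \cite[Lemma 2.9]{FM}. One joins the metric to its pullback by a path of hyperbolic metrics. The geodesics then move without tangencies or triple points, so their motion extends to an ambient isotopy.

\begin{lemma}\label{lem:rank}
Let $A$ be a finitely generated abelian subgroup of $\pmcg(N)$, and let $c$ belong to the multicurve $\Gamma=\bigcup_{f\in A}\C(f)$. Then $A_c=\{f\in A: c\notin\C(f)\}$ is a subgroup, and $A/A_c$ is free abelian of rank $1$, $2$ or $3$.
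\end{lemma}
\begin{proof}
Let $A_0\subset A$ be the finite index subgroup preserving each curve of $\Gamma$ and each component of $N_\Gamma$. Let $X$ be the component of $N_{\Gamma\setminus\{c\}}$ containing $c$, and let $r(f)$ be the class induced on $X$ by $f\in A_0$.

The multicurve $\Gamma$ is adequate for every $f\in A_0$, and $r(f)$ is not pseudo-Anosov because it fixes $c$. Hence $\Gamma\setminus\{c\}$ is adequate for $f$ if and only if $r(f)$ is periodic. By (F2), $A_c$ is therefore the set of elements having a positive power in $\ker r$. So $A_c$ is a subgroup, and $A/A_c$ is torsion free of the same rank as $r(A_0)$. It is nontrivial since $c\in\Gamma$.

Cutting $X$ along $c$ gives at most two components of $N_\Gamma$. On each of them $A_0$ induces a group of rank at most $1$, by (F3). The kernel of this cutting is cyclic by (F1). Thus $r(A_0)$ has rank at most $3$.
\end{proof}

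\subsection{Subgroups of small index in the symmetric group}
The following lemma is classical; see \cite[Section 5.2]{DM} for stronger statements.

\begin{lemma}\label{lem:index}
Let $J$ be a set with $k\ge7$ elements. A subgroup $H\subset\sym(J)$ of index less than $3k$ contains $\alt(J\setminus\{i\})$ for some $i\in J$.
\end{lemma}
\begin{proof}
If $H$ has an orbit of size $s<k$, then $\binom ks<3k\le\binom k2$. So $H$ fixes a point $i$ and has index at most $2$ in $\sym(J\setminus\{i\})$, as required.

If $H$ is transitive with blocks of size $s$, where $1<s<k$, then $k\ge8$ and the index is at least the number of partitions of $J$ into blocks of size $s$. Choosing the block of a given point shows that there are at least $\binom{k-1}3$ of them if $s\ge4$. Choosing two blocks gives at least $(k-1)(k-4)$ if $s\le3$. Both numbers exceed $3k$, so this case does not occur.

By Bochert's theorem \cite[Theorem 3.3B]{DM}, a primitive subgroup not containing $\alt(J)$ has index at least $\lfloor(k+1)/2\rfloor!$, and this is at least $3k$. So a primitive $H$ contains $\alt(J)$.
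\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:start}
Fix $\rho\colon\B_n\to\pmcg(N)$ and write $x_i=\rho(\sigma_i)$. Let $J=\{1,3,\dots,2k-1\}$. The classes $x_i$ with $i\in J$ commute. Put
\[z_{ij}=x_ix_j^{-1},\qquad A=\langle z_{ij}: i,j\in J\rangle,\qquad \Gamma=\bigcup_{f\in A}\C(f).\]
The group $A$ is the image of the lattice $L=\{v\in\Z^J:\sum v_i=0\}$ under the homomorphism $\varphi(v)=\prod x_i^{v_i}$.

Let $G\subset\B_n$ be the group of braids that permute $\{\sigma_i:i\in J\}$ by conjugation. It maps onto $\sym(J)$, because $\sigma_{i+1}\sigma_i\sigma_{i+2}\sigma_{i+1}$ induces the transposition of $i$ and $i+2$. The group $G$ acts on $L$ by permuting coordinates, and through $\rho$ it acts on $A$ and on $\Gamma$. The map $\varphi$ is equivariant.

The proof has five steps.
\begin{enumerate}
\item We split $\Gamma$ into multicurves $\Gamma_i$, $i\in J$, and show that $\rho$ is cyclic if $\Gamma$ is empty (Section \ref{sec:labels}).
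\item We enclose $\Gamma_i$ in a subsurface $U_i$, which is an annulus, a one-holed torus or a one-holed Klein bottle (Section \ref{sec:shape}).
\item After a transvection, the image of $\sigma_i$ is supported in $U_i$ (Section \ref{sec:tau}).
\item If $U_i$ is not an annulus, we obtain a chain of separating curves (Section \ref{sec:sep}).
\item We identify the representation (Section \ref{sec:finish}).
\end{enumerate}

\section{Reduction curves of the quotients}\label{sec:labels}

\begin{prop}\label{prop:labels}
There is a partition $\Gamma=\bigsqcup_{i\in J}\Gamma_i$ such that $\C(z_{ij})=\Gamma_i\cup\Gamma_j$ for $i\ne j$. The group $G$ permutes the $\Gamma_i$ as it permutes their indices.
\end{prop}
\begin{proof}
Let $c\in\Gamma$ and $T=\varphi^{-1}(A_c)$. By Lemma \ref{lem:rank}, $L/T$ is free abelian of rank $1$, $2$ or $3$. By Lemma \ref{lem:orbit}, the stabilizer of $c$ in $G$ has index less than $3k$. This stabilizer preserves $T$, so by Lemma \ref{lem:index} the subgroup $T$ is invariant under $\alt(J\setminus\{i\})$ for some $i$.

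Let $L_i=\{v\in L:v_i=0\}$. Then $L_i\otimes\Q$ is an irreducible representation of $\alt(J\setminus\{i\})$ of dimension $k-2>3$. It meets $T\otimes\Q$ nontrivially, and so is contained in it. Since $L/L_i\cong\Z$ and $L/T$ is nontrivial and torsion free, $T=L_i$. In other words,
\[c\in\C(\varphi(v))\iff v_i\ne0.\]
This condition determines $i$. We define $\Gamma_i$ as the set of curves that satisfy it, and both assertions follow.
\end{proof}

\begin{cor}\label{cor:preserve}
If $i,j,l\in J$ are distinct, then every class commuting with $x_i$, $x_j$ and $x_l$ preserves $\Gamma_i$.
\end{cor}
\begin{proof}
We have $\Gamma_i=\C(z_{ij})\cap\C(z_{il})$.
\end{proof}

When there are no curves, we apply the same argument to characters.

\begin{prop}\label{prop:empty}
If $\Gamma=\emptyset$, then $\rho$ is cyclic.
\end{prop}
\begin{proof}
By (F3), $A$ has rank at most $1$. But $A\otimes\Q$ is a quotient of the irreducible $G$-module $L\otimes\Q$ of dimension $k-1$. Hence $A$ is finite.

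Let $S$ be the orientation double cover of the closed surface $N$. The group $\pmcg(N)$ acts on $V=H_1(S;\mathbb C)$ through orientation preserving lifts. It preserves the two eigenspaces of the covering involution, each of which has dimension $g-1<3k$. Decompose $V$ into characters of $A$. The $G$-orbit of a character $\lambda$ that occurs has at most $g-1$ elements, so $\lambda$ is invariant under some $\alt(J\setminus\{i\})$ by Lemma \ref{lem:index}. Thus $\lambda(z_{jl})$ is the same for all pairs of distinct $j,l\in J\setminus\{i\}$, and the relation $z_{jl}z_{lm}=z_{jm}$ shows that this value is $1$. If $\lambda$ is nontrivial, then the index $i$ is unique. We obtain
\[V=V_0\oplus\bigoplus_{i\in J}V_i,\]
where $A$ acts trivially on $V_0$, and $z_{jl}$ acts trivially on $V_i$ for $j,l\ne i$. By symmetry the spaces $V_i$, $i\in J$, have a common dimension $e$.

Suppose that $z_{13}\ne1$, and represent it by a finite order isometry. As $x_1$ and $x_3$ are conjugate in $\pmcg(N)$, this map preserves the local orientation at each marked point. Its orientation preserving lift therefore fixes at least $2b$ points of $S$. All fixed points of the lift are isolated and have index $1$. By the Lefschetz formula, its trace $t$ on $V$ satisfies
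\[2-t\ge2b.\]
If $e=0$, then $t=2g-2$, which contradicts $g+b\ge3$. If $e>0$, then $t\ge(k-2)e-2e\ge3$, which is also impossible. Hence $x_1=x_3$ and $\rho$ is cyclic.
\end{proof}

From now on we assume that $\Gamma\ne\emptyset$. Then every $\Gamma_i$ is nonempty.

\section{Subsurfaces enclosing the reduction curves}\label{sec:shape}

\begin{prop}\label{prop:shape}
There are pairwise disjoint subsurfaces $U_i\supset\Gamma_i$, $i\in J$, which contain no marked points and are permuted by $G$ up to isotopy, such that one of the following holds.
\begin{description}
\item[Case A] Each $U_i$ is an annulus, and $\Gamma_i$ consists of its core $a_i$.
\item[Case B] Each $U_i$ is a one-holed torus or a one-holed Klein bottle, and its boundary $a_i$ is the only separating curve in $\Gamma_i$.
\end{description}
Moreover, let $R$ be the closure of $N\setminus\bigcup U_i$. Every component of $R$ is adjacent to every $U_i$, and some component $Q$ of $R$ has $h(Q)\le1$.
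\end{prop}
\begin{proof}
The \emph{label} of a component of $N_\Gamma$ is the set of those $i$ for which the component is adjacent to $\Gamma_i$. A component containing a marked point is $G$-invariant, so its label is $J$ and it has at least $k$ boundary circles. Consequently all components have $\chi<0$, and there are at most $g-2<\binom k2$ of them. By symmetry, every label has $1$, $k-1$ or $k$ elements.

Call a component \emph{big} if its label has more than one element, and let $m$ be the number of big components. Since $N$ is connected, $m\ge1$. A big component has $\chi\le3-k$, so $m(k-3)\le2k-1$ and $m\le3$. A label with $k-1$ elements would produce $k$ big components. Hence every big component has label $J$.

Let $U_i$ be the union of the regular neighbourhood of $\Gamma_i$ and the components with label $\{i\}$. These subsurfaces are disjoint, contain no marked points and are permuted by $G$. The surface $R$ is the union of the big components and has $k\,d(U_1)$ boundary circles. The equality $2-g=k\chi(U_1)+\chi(R)$ now reads
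\begin{equation}\label{eq:count}
k\bigl(d(U_1)-\chi(U_1)\bigr)+h(R)=g-2+2m\le2k+2m-1<3k.
\end{equation}
Thus $d(U_1)-\chi(U_1)\le2$. Each component of $U_1$ has $d\ge1$ and $\chi\le0$, with $\chi=0$ only if it is the neighbourhood of a single curve.

No component of $U_1$ is a M\"obius band. Otherwise it would be the neighbourhood $M$ of a one-sided curve $c\in\Gamma_1$, attached to a big component. The component $X$ of $N_{\Gamma_1\cup\Gamma_3}$ adjacent to $M$ would then contain a curve of $\Gamma_5$. By (F2) and (F3), some positive power $f$ of $z_{13}$ fixes all curves of $\Gamma$ and is the identity on $X$. By (F1) it is the identity on $X\cup M$. Then $(\Gamma_1\cup\Gamma_3)\setminus\{c\}$ is adequate for $f$, although $c\in\C(f)$.

Every component of $U_1$ therefore contributes at least $2$ to $d-\chi$. So $U_1$ is connected, and $(d(U_1),\chi(U_1))$ is $(2,0)$ or $(1,-1)$. These are Cases A and B; note that the only separating curve contained in a one-holed torus or Klein bottle is its boundary. Finally, \eqref{eq:count} gives $h(R)\le2m-1$, so one of the $m$ components of $R$ has $h\le1$.
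\end{proof}

In both cases $\Gamma_i$ determines $a_i$, and $a_i$ determines $U_i$ up to isotopy.

\section{Splitting off the transvection}\label{sec:tau}
For $i\in J$, let $H_i\subset\pmcg(N)$ be the group of classes supported in $U_i$. These groups commute with each other, and the product of any three of them is direct. Indeed, let $f\in H_i\cap H_jH_l$. Each component of $N_{\{a_i\}}$ or of $N_{\{a_j,a_l\}}$ can be isotoped off $U_i$ or off $U_j\cup U_l$, so $f$ induces the identity on it. By (F1), $f\in\langle t_{a_i}\rangle\cap\langle t_{a_j},t_{a_l}\rangle=1$.

\begin{lemma}\label{lem:support}
We have $z_{ij}\in H_iH_j$ for distinct $i,j\in J$.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $z_{13}$. Let $l\in J$ with $l\ge5$. By Corollary \ref{cor:preserve}, the group $\langle x_1,x_2,x_3\rangle$ fixes $a_l$. It acts on the orientations and the sides of $a_l$ through an abelian group, in which $x_1$ and $x_3$ have the same image. So $z_{13}$ preserves the orientation and the sides of $a_l$.

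The closure $W$ of $N\setminus(U_1\cup U_3)$ is connected by Proposition \ref{prop:shape}. It is a component of $N_{\C(z_{13})}$ containing the invariant curve $a_5$, so $z_{13}$ is periodic on $W$. Represent the class induced on $W$ by a finite order isometry $\psi$, and take the curves $a_l$, $l\ge5$, to be geodesics. Then $\psi$ preserves the component $Q$ from Proposition \ref{prop:shape} and acts by rotations on at least $k-2\ge5$ of its boundary circles.

Collapse the boundary circles of $Q$ to points. We obtain a periodic map of the sphere or the projective plane which fixes five points and preserves the local orientation at each of them. In the second case pass to its orientation preserving lift to the sphere. A nontrivial periodic orientation preserving map of the sphere has exactly two fixed points, so $\psi$ is the identity on $Q$. Being an isometry, $\psi$ is the identity on $W$. Hence $z_{13}$ has a representative supported in $U_1\cup U_3$.
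\end{proof}

\begin{prop}\label{prop:tau}
There is $\tau\in\pmcg(N)$ centralizing $\rho(\B_n)$ such that $\tau^{-1}x_i\in H_i$ for all $i\in J$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:support} and the equality $z_{ji}=z_{ij}^{-1}$, there are unique elements $y_{ij}\in H_i$ with $z_{ij}=y_{ij}y_{ji}^{-1}$. The $H_i$-component of the relation $z_{ij}z_{jl}z_{li}=1$ says that $y_{ij}=y_{il}$. Denote this element by $y_i$. Then $x_ix_j^{-1}=y_iy_j^{-1}$, so
\[\tau=y_i^{-1}x_i\]
does not depend on $i\in J$.

Given a generator $\sigma_r$, choose distinct $i,j,l\in J$ such that $\sigma_i$, $\sigma_j$ and $\sigma_l$ commute with $\sigma_r$. By Corollary \ref{cor:preserve}, $x_r$ normalizes $H_i$ and $H_j$. It also commutes with $z_{ij}=y_iy_j^{-1}$. Since this factorization is unique, $x_r$ commutes with $y_i$, and hence with $\tau$. Thus $\tau$ centralizes $\rho(\B_n)$, and $\tau^{-1}x_i=x_i\tau^{-1}=y_i$.
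\end{proof}

It follows that $\rho$ is a transvection of the representation $\theta$ given by
\[\theta(\sigma_i)=y_i:=\tau^{-1}x_i\qquad(i\in\Z/n).\]
It remains to identify $\theta$.

For $i\in J$ the class $y_i$ is supported in $U_i$, so all curves of $\C(y_i)$ lie in $U_i$ by (F2). Moreover $a_i\in\C(y_i)$. To see this, take another $j\in J$ and apply Lemma \ref{lem:rank} to $\langle y_i,y_j\rangle$: the curve $a_i$ belongs to $\C(y_iy_j^{-1})$ but not to $\C(y_j)$.

All the $y_i$ are conjugate. We may therefore define $a_i$ for every $i\in\Z/n$ as the only curve of $\C(y_i)$ in Case A, and as its only separating curve in Case B. For $\beta\in\B_n$ we then have
\begin{equation}\label{eq:equiv}
\beta\sigma_i\beta^{-1}=\sigma_j\quad\Longrightarrow\quad\theta(\beta)(a_i)=a_j.
\end{equation}
In particular $a_i$ and $a_j$ are distinct and disjoint for $j\ne i,i\pm1$. Also $a_i\ne a_{i+1}$, since otherwise applying $\theta(\delta)$ would give $a_i=a_{i+2}$.

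\section{Intersections in the separating case}\label{sec:sep}
In this section we assume Case B and prove the following.

\begin{prop}\label{prop:chain}
The curves $a_1,\dots,a_{n-1}$ form a chain of separating curves.
\end{prop}

Fix a hyperbolic metric and represent all $a_i$ by geodesics, so that no two of them bound an unmarked bigon. Let $K_i$ be the one-holed torus or Klein bottle bounded by $a_i$. It supports $y_i$, and for $i\in J$ we identify it with $U_i$. The surface $R$ is now connected, so $h(R)\le1$.

By \eqref{eq:equiv}, $K_i\cap K_j=\emptyset$ for $j\ne i,i\pm1$, and the number $s=I(a_i,a_{i+1})$ does not depend on $i$. It is even, because the curves separate. It is also positive. Otherwise $a_1$ and $a_2$ would be distinct and disjoint, and neither could lie in the subsurface bounded by the other. Then $K_1\cap K_2=\emptyset$, so $y_1$ and $y_2$ would commute and hence be equal, contrary to $a_1\ne a_2$.

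\begin{lemma}\label{lem:pants}
The set $K_1\cup K_2\cup K_3$ lies in the interior of a subsurface $D$ such that $P=D\setminus\operatorname{int}(K_1\cup K_3)$ is a pair of pants without marked points.
\end{lemma}
\begin{proof}
The half twist on the first eight strands conjugates $\sigma_i$ to $\sigma_{8-i}$ for $1\le i\le7$, and commutes with $\sigma_j$ for $9\le j\le n-1$. By \eqref{eq:equiv} and (F5), its image under $\theta$ has a representative $f$ with $f(K_i)=K_{8-i}$ and $f(K_j)=K_j$ for these $i$ and $j$.

The sets $K_1\cup K_2\cup K_3$ and $E=K_5\cup K_6\cup\dots\cup K_{n-1}$ are connected and disjoint. Let $X$ be a regular neighbourhood of the first, so thin that it misses $E\cup f(X)$. The boundary circles of $X$ are two-sided and lie in $R$. Since $h(R)\le1$, each of them separates $R$, and hence $N$. The connected set $E\cup f(X)$ lies in one component of $N\setminus X$. Let $D$ be the complement of that component. It is a connected surface containing $X$, with a single boundary circle.

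The boundary of $f(D)$ lies in $f(X)$, so $D$ does not meet it. Furthermore $D$ contains $K_3=f(K_5)$, which lies outside $f(D)$. Therefore $D\cap f(D)=\emptyset$. As $f$ fixes every marked point, $D$ contains none.

The surfaces $D$, $f(D)$ and $K_9,K_{11},\dots,K_{2k-1}$ are pairwise disjoint, and each has one boundary circle. Hence
\[2h(D)+2(k-4)\le g\le2k+1.\]
Thus $h(D)\le4$, and $h(P)=h(D)-4=0$. Since $P$ has three boundary circles, it is a pair of pants.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
The arcs of $a_2\cap P$ are essential in $P$. They have $s$ endpoints on $a_1$, $s$ endpoints on $a_3$, and none on $\partial D$. So there are as many arcs from $a_1$ to itself as from $a_3$ to itself. In a pair of pants an essential arc of the first kind must cross one of the second kind, so neither kind occurs. Thus every arc of $a_2$ outside $K_1\cup K_3$ runs from $a_1$ to $a_3$. Applying $\theta(\delta)$ and (F5), we find that every arc of $a_3$ outside $K_2\cup K_4$ runs from $a_2$ to $a_4$. In particular,
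\begin{equation}\label{eq:arcs}
\text{each of the $s/2$ arcs of $a_3\setminus K_2$ meets $a_4$.}
\end{equation}

On the other hand, the $s$ arcs of $a_2\cap P$ cut $P$ into one region containing $\partial D$ and $s-1$ rectangles. Each rectangle has one side on $a_1$, one on $a_3$ and two on $a_2$. The curve $a_4$ is disjoint from $a_1$ and $a_2$. If it entered a rectangle, it would have to leave through the same side and form a bigon with $a_3$. So $a_4$ meets only one of the $s$ arcs of $a_3\setminus a_2$. Together with \eqref{eq:arcs}, this gives $s=2$.

Consequently, for every $i\in\Z/n$, the set $a_{i+1}\cap K_i$ is a single arc. It cuts $K_i$ into $K_i\cap K_{i+1}$ and one other piece. Each piece has one boundary circle, neither is a disc, and their Euler characteristics add up to $0$. So both are M\"obius bands, and $K_i$ is a one-holed Klein bottle.
\end{proof}

\section{End of the proof of Theorem \ref{thm:main}}\label{sec:finish}
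Since $\rho$ is a transvection of $\theta$, the next two propositions complete the proof.

\begin{prop}
In Case A, $\theta$ is a standard twist representation.
\end{prop}
\begin{proof}
Each $y_i$ is supported in an annulus around $a_i$, and $\C(y_i)\ne\emptyset$. So $y_i=t_{a_i}^{m_i}$ with $m_i\ne0$. Since $a_i\ne a_{i+1}$, (F6) gives $I(a_i,a_{i+1})=1$, and $a_1,\dots,a_{n-1}$ form a chain of nonseparating curves. Orient a neighbourhood of this chain. By (F6) again, $m_1=\dots=m_{n-1}=\pm1$, and the sign is $+$ for one of the two orientations.
\end{proof}

\begin{prop}
In Case B, $\theta$ is a crosscap transposition representation.
\end{prop}
\begin{proof}
For $i\in\Z/n$ let $\mu_i$ be the core of the M\"obius band $K_{i-1}\cap K_i$. As $K_0$ is disjoint from $K_2$ and $K_{n-2}$, this agrees with the notation of Section \ref{sec:ctr}. It is the only curve that can be isotoped both into $K_{i-1}$ and into $K_i$, because the geodesic representative of such a curve lies in their intersection.

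The braid $\sigma_{i-1}\sigma_i\sigma_{i+1}$ conjugates $(\sigma_{i-1},\sigma_i)$ to $(\sigma_i,\sigma_{i+1})$, and $\sigma_{i+1}\sigma_i\sigma_{i-1}$ conjugates the second pair to the first. By \eqref{eq:equiv},
\[y_{i-1}y_iy_{i+1}(\mu_i)=\mu_{i+1},\qquad y_{i+1}y_iy_{i-1}(\mu_{i+1})=\mu_i.\]
Since $K_{i-1}$ and $K_{i+1}$ are disjoint, $y_{i+1}$ fixes $\mu_i$ and $y_{i-1}$ fixes $\mu_{i+1}$. Hence $y_i$ exchanges $\mu_i$ and $\mu_{i+1}$.

Let $u_1,\dots,u_{n-1}$ be the crosscap transpositions of the chain, for either orientation. The class $u_i^{-1}y_i$ is supported in $K_i$ and fixes $\mu_i$ and $\mu_{i+1}$. Cutting $K_i$ along these two curves gives a pair of pants. The class induced on it preserves the orientation and each boundary circle, so it is trivial. By (F1), $u_i^{-1}y_i$ is a power of $t_{a_i}=u_i^2$. Thus $y_i=u_i^{m_i}$ with $m_i$ odd.

Let $1\le i\le n-2$, and put $p=m_i$ and $q=m_{i+1}$. Cutting $K_i\cup K_{i+1}$ along $\mu_i,\mu_{i+1},\mu_{i+2}$ gives a disc with three holes, on which $u_i$ and $u_{i+1}$ induce the standard half twists. These generate the quotient of $\B_3$ by its centre, which is $\mathrm{PSL}_2(\Z)$, and correspond to the matrices
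$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
The braid relation between $y_i$ and $y_{i+1}$ becomes
\[\begin{pmatrix}1-pq&p(2-pq)\\-q&1-pq\end{pmatrix}
=\pm\begin{pmatrix}1-pq&p\\-q(2-pq)&1-pq\end{pmatrix}.\]
Either sign forces $pq=1$. So $m_1=\dots=m_{n-1}=\pm1$. Reversing the orientation if necessary, we get $\theta(\sigma_i)=u_i$ for $1\le i\le n-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:rel}}\label{sec:rel}
We return to the surface $N=N_{g,b}$ with boundary. The kernel $Z$ of the natural map $\pi\colon\mcg(N,\partial N)\to\pmcg(N)$ is generated by the boundary twists and is central. Let $\rho\colon\B_n\to\mcg(N,\partial N)$ be a homomorphism. If $\pi\circ\rho$ is cyclic, then the classes $\rho(\sigma_i)$ differ by central elements. They therefore commute, and $\rho$ is cyclic.

Otherwise Theorem \ref{thm:main} gives $\pi\rho(\sigma_i)=\tau\pi(w_i)$. Here $w_1,\dots,w_{n-1}\in\mcg(N,\partial N)$ are the twists or the crosscap transpositions of a chain $a_1,\dots,a_{n-1}$, and $\tau$ commutes with every $\pi(w_i)$. We have $w_i^e=t_{a_i}$, with $e=1$ for twists and $e=2$ for crosscap transpositions. The surface is not a M\"obius band, so $Z$ is free abelian \cite[Section 4]{Stukow}.

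The element $\hat\tau=\rho(\sigma_1)w_1^{-1}$ is a lift of $\tau$, so $\hat\tau w_i\hat\tau^{-1}=w_ic_i$ with $c_i\in Z$. Since $\tau$ commutes with the twist about $a_i$, it preserves $a_i$ and the orientation of its neighbourhood. Hence $\hat\tau$ commutes with $t_{a_i}$. This gives $c_i^e=1$, and so $c_i=1$.

Thus $\sigma_i\mapsto\hat\tau w_i$ is a transvection of $\sigma_i\mapsto w_i$. Write $\rho(\sigma_i)=\hat\tau w_id_i$ with $d_i\in Z$. The braid relations give $d_i=d_{i+1}$, and $d_1=1$. Hence $\rho$ equals this transvection. \qed

\end{document}
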